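\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbM}{\mathbb{M}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\epsilon}
\newcommand{\ol}{\overline}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\title{Short Proofs for the Growth of Extremal and Cluster Level Sets in Branching Brownian Motion}
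\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of two theorems of Hartung, Louidor and Wu~\cite{HLW} on the limiting extremal process of branching Brownian motion. The first states that the mass of $[-v,\infty)$ is almost surely asymptotic to $C_\star Z v\rme^{\sqrt2 v}$, where $Z$ is the limit of the derivative martingale. We obtain it, with a polynomial error term, from elementary moment bounds for a Poisson system of branching Brownian motions killed at a constant level. No estimate on the cluster law is used. The second identifies the fluctuations, of order $v^{2/3}$, of the logarithm of the mass that one cluster gives to $[-v,0]$. It follows from a description of the cluster law which the same bounds provide.
\end{abstract}

\tableofcontents

\section{Introduction and results}
\subsection{Setup}
Let $h$ be a branching Brownian motion (BBM): starting from one particle at the origin, particles perform independent standard Brownian motions and split in two at rate $1$. We write $L_t$ for the population at time $t$ and $h_t(x)$ for the height of $x\in L_t$. The \emph{extremal process} is
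\begin{equation}
\cE_t:=\sum_{x\in L_t}\delta_{h_t(x)-m_t}\,,\qquad m_t:=\sqrt2\,t-\tfrac{3}{2\sqrt2}\log t\,.
\end{equation}
By Lalley and Sellke~\cite{LS}, the limit of the \emph{derivative martingale},
\begin{equation}
Z:=C_\diamond\lim_{t\to\infty}\sum_{x\in L_t}\big(\sqrt2\,t-h_t(x)\big)\rme^{\sqrt2(h_t(x)-\sqrt2 t)}\,,
\end{equation}
exists in $(0,\infty)$ almost surely. For a suitable value of the constant $C_\diamond>0$, A\"id\'ekon, Berestycki, Brunet and Shi~\cite{ABBS} and Arguin, Bovier and Kistler~\cite{ABK} proved that, in the vague topology,
\begin{equation}\label{e:limit}
\cE_t\underset{t\to\infty}\Longrightarrow\cE:=\sum_{k\ge1}\cC^k(\cdot-u^k)\,.
\end{equation}
Here, given $Z$, the pairs $(u^k,\cC^k)$ form a Poisson process with intensity $Z\rme^{-\sqrt2u}\rmd u\otimes\nu$. The \emph{cluster law} $\nu$ is a deterministic law on locally finite point measures on $(-\infty,0]$ having an atom at $0$.

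The construction of $\cE$ in~\cite{ABK} starts from a formula for its Laplace functional (Proposition~2.3 there; see also Theorem~2.5). For continuous, compactly supported $\phi\ge0$,
\begin{equation}\label{e:laplace}
\begin{gathered}
\bbE\,\rme^{-\int\phi\,\rmd\cE}=\bbE\,\rme^{-C(\phi)Z/C_\diamond}\,,\qquad\text{where}\\
C(\phi)=\sqrt{\tfrac2\pi}\,\lim_{t\to\infty}\int_0^\infty\Big(1-\bbE\,\rme^{-\sum_{x\in L_t}\phi(h_t(x)-\sqrt2t-y)}\Big)\,y\rme^{\sqrt2y}\,\rmd y\,.
\end{gathered}
\end{equation}
These facts, which define the objects under study, are all that we take from the extreme value theory of BBM.

Confirming a prediction of Brunet and Derrida~\cite{BD}, Cortines, Hartung and Louidor~\cite{CHL19} found a constant $C_\star\in(0,\infty)$ such that
\begin{equation}\label{e:weak}
\frac{\cE([-v,\infty))}{C_\star Zv\rme^{\sqrt2v}}\underset{v\to\infty}\longrightarrow1\qquad\text{in probability.}
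\end{equation}
Other proofs, which also identify $C_\star$, are due to Mytnik, Roquejoffre and Ryzhik~\cite{MRR}, using the F-KPP equation, and to Flath~\cite{Flath}, using truncated moments of $\cE_t$. The fluctuations in~\eqref{e:weak} are described in~\cite{MRR,HLW2}. Hartung, Louidor and Wu~\cite{HLW} showed that the convergence is almost sure. They also determined the typical size of the level sets of one cluster, which had been studied heuristically in~\cite{MM,LMM}. To our knowledge, theirs are the only proofs of these two results so far.

\subsection{Results}
Our main purpose is a short proof of Theorem~1.1 of~\cite{HLW}. It comes with a rate, which we have not optimized.

\begin{thm}\label{t:1}
Let $C_\star:=1/(\sqrt\pi\,C_\diamond)$. Almost surely, as $v\to\infty$,
\begin{equation}
\frac{\cE([-v,\infty))}{C_\star Zv\rme^{\sqrt2v}}=1+O\big(v^{-1/20}\big)\,,
\end{equation}
where the implied constant is random.
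\end{thm}

The proof does not use~\eqref{e:weak}. By uniqueness of limits, the two constants called $C_\star$ agree. With little further work we also recover Theorem~1.2 of~\cite{HLW}.

\begin{thm}\label{t:2}
Let $\cC$ have law $\nu$, and let $Y$ be a Bessel-3 process started from $0$. Then
\begin{equation}
\frac{\log\cC([-v,0])-\sqrt2v}{v^{2/3}}\underset{v\to\infty}\Longrightarrow-\zeta\,,\qquad\zeta:=\inf_{s>0}\Big(\sqrt2\,Y_s+\frac1{2s}\Big)\,,
\end{equation}
and $0<\zeta<\infty$ almost surely.
\end{thm}

For this second theorem we need a description of $\nu$. Let $W$ be a continuous process with $W_0=0$. Independently, let $\cN$ be a Poisson process of rate $2$ on $(0,\infty)$, whose points $\sigma$ carry independent BBMs $(h^\sigma,L^\sigma)$. Put
\begin{equation}\label{e:D}
\cD_t:=\delta_0+\sum_{\sigma\in\cN,\,\sigma\le t}\ \sum_{x\in L^\sigma_\sigma}\delta_{W_\sigma+\sqrt2\sigma-h^\sigma_\sigma(x)}\,,\qquad\cD:=\cD_\infty\,,
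\end{equation}
and $\cA:=\{\cD((-\infty,0))=0\}$. For $a>0$, let $\bbP^a$ be the law of these objects when $a+W$ is a Bessel-3 process started from $a$. As $a\uparrow\infty$, the measures $a\bbP^a$ increase to a $\sigma$-finite measure $\bbQ$ (see Subsection~\ref{s:bessel}). We write $\ol\mu$ for the reflection of a measure $\mu$ about the origin.

\begin{thm}\label{t:3}
Let $z_0:=\sqrt{\pi/2}\,C_\diamond$. Then $\bbQ(\cA)=z_0$ and $\nu=\bbQ(\ol\cD\in\cdot\mid\cA)$.
\end{thm}

This is a variant of the descriptions in~\cite[Theorem~2.3]{ABBS} and~\cite[Theorem~1.5]{HLW}, and a critical analogue of the backward construction in~\cite{BBCM}. The $W$-marginal of $\bbQ$ is familiar from Brownian penalisation~\cite{NRY}. We prove Theorem~\ref{t:3} directly, without these results.

\subsection{Proof outline}
In~\cite{HLW}, the almost sure limit is obtained by sorting the clusters according to the height of their tips. This calls for the moment estimates on $\nu$ from~\cite{CHL19}, a sharpening of a truncated moment bound from~\cite{CHL21}, and ballot and repulsion estimates for a decorated random walk below a curved barrier.

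We do not decompose $\cE$ into clusters. Formula~\eqref{e:laplace} says that, up to a reflection and a shift, $\cE$ is the large time limit of BBMs with drift $\sqrt2$ started from a Poisson process of intensity $y\rme^{\sqrt2y}\rmd y$ on $(0,\infty)$. This is the auxiliary process of~\cite{ABK}. Its mean number of particles in $[0,v]$ diverges with time, so we kill particles at a constant level $-a$. The following then holds uniformly in time.
\begin{itemize}
\item The number of survivors in $[0,v]$ has mean $(v/\sqrt2+O(a))\rme^{\sqrt2v}$, by optional stopping. Its relative variance is $O(\rme^{\sqrt2a}v^{-4})$, by an explicit integral.
\item First passages to level $-k$ occur at rate at most $\rme^{-\sqrt2k}$. Since $4<\rme^{\sqrt2}$, it is likely that for all large $k$ none occurred in the last $4^k$ units of time. On this event, \emph{which does not depend on $v$}, the mean relative loss due to killing is $O(2^{-a})$ for $a\le v$.
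\end{itemize}
For $a\approx2\log v$ both errors are summable in $v$, and Theorem~\ref{t:1} follows. Truncation by a barrier goes back to Bramson~\cite{Bramson}, and a separate count of the particles that hit a constant barrier is used, for instance, by Maillard and Pain~\cite{MP}. Following lines of descent backwards in a Poisson system is also classical; see~\cite{Kabluchko}. The gain from combining these ideas is that the logarithmic term of $m_t$ never appears, so that the reflection principle is the only barrier estimate needed.

Theorem~\ref{t:3} is obtained by viewing the killed system from one of its particles, and then removing the killing with the second bound above. It reduces Theorem~\ref{t:2} to a statement about unconditioned BBMs attached to an exact Bessel-3 process. From there we follow the strategy of~\cite{HLW}: the BBM attached at time $s$ contributes about $\exp(\sqrt2v-\sqrt2Y_s-v^2/(2s))$ points, and one optimizes over $s\asymp v^{4/3}$. We replace the total variation couplings of~\cite{HLW} by a mixing argument in the sense of R\'enyi. A crude second moment bound is enough, because about $v^{4/3}$ independent BBMs are attached at nearly optimal times.

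\paragraph{Organization of the paper}
Section~\ref{s:2} collects standard tools. Theorem~\ref{t:1} is proved in Section~\ref{s:3}, using only Subsections~\ref{s:notation}--\ref{s:poisson}. Section~\ref{s:4} deduces Theorem~\ref{t:2} from Theorem~\ref{t:3}, which is proved in Section~\ref{s:5}.

\section{Preliminaries}\label{s:2}
\subsection{Additional notation}\label{s:notation}
Let $\bbM$ be the space of locally finite point measures on $\bbR$. We set $\mu(\phi):=\int\phi\,\rmd\mu$ and $\theta_z\mu:=\mu(\cdot-z)$. The class of continuous, compactly supported, non-negative functions is $C_c^+$. The symbols $\lesssim$ and $\gtrsim$ denote inequalities up to a positive constant, which depends only on the parameters shown as subscripts.

\subsection{Brownian motion with a constant barrier}
Under $\bbP_z$, let $W$ be a standard Brownian motion started from $z$. For $a\ge0$ let $\tau_a:=\inf\{s:W_s\le-a\}$, and take $z>-a$. Optional stopping gives $\bbE_z[W_t+a;\,\tau_a>t]=z+a$. This identity and its case $a=0$ yield
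\begin{equation}\label{e:ost}
z^+\le\bbE_z\big[W_t^+;\,\tau_a>t\big]\le z+a\,.
\end{equation}
By the reflection principle,
\begin{equation}\label{e:hit}
\bbP_z(\tau_a\in\rmd s)=\frac{z+a}{\sqrt{2\pi s^3}}\,\rme^{-\frac{(z+a)^2}{2s}}\rmd s\,,\qquad\bbP_z(\tau_a\ge s)\le\frac{z+a}{\sqrt s}\,,
\end{equation}
and Brownian motion killed at $0$ has transition density
\begin{equation}\label{e:q}
q_s(y,z)=\frac1{\sqrt{2\pi s}}\Big(\rme^{-\frac{(y-z)^2}{2s}}-\rme^{-\frac{(y+z)^2}{2s}}\Big)\le\frac{yz}{s^{3/2}}\,,\qquad y,z>0\,.
\end{equation}

\subsection{The Poisson system}\label{s:poisson}
Attach an independent BBM $h$ to each atom $y$ of a Poisson process of intensity $y^+\rme^{\sqrt2y}\rmd y$. Its particles form a \emph{family}, and are given the positions
\begin{equation}
X_t(x):=y+\sqrt2\,t-h_t(x)\,.
\end{equation}
Let $\cL_t$ be the set of particles of all families at time $t$, and $\Pi_t:=\sum_{x\in\cL_t}\delta_{X_t(x)}$. The \emph{path} $(X_s(x))_{s\le t}$ of $x\in\cL_t$ records the positions of its ancestors.

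Let $\Lambda$ be the image of $z_0\rme^{\sqrt2u}\rmd u\otimes\nu$ under $(u,\cC)\mapsto\theta_u\ol\cC$, where $z_0=\sqrt{\pi/2}\,C_\diamond$. Let $\Pi$ be the sum of the points of a Poisson process on $\bbM$ with intensity $\Lambda$, independent of $Z$. By the definition of $\cE$,
\begin{equation}\label{e:shift}
(\cE,Z)\overset{\rmd}=(\theta_b\ol\Pi,Z)\,,\qquad b:=\tfrac1{\sqrt2}\log(Z/z_0)\,.
\end{equation}
Only finitely many clusters meet $(-\infty,0)$, so $\Pi((-\infty,0))<\infty$ almost surely.

\begin{lem}\label{l:conv}
As $t\to\infty$, $\Pi_t\Rightarrow\Pi$ vaguely, jointly with the masses of any finite number of bounded intervals.
\end{lem}
\begin{proof}
For $\phi\in C_c^+$ let $\Psi:=-\log\bbE\rme^{-\ol\Pi(\phi)}$. The exponential formula for Poisson processes gives $\bbE\rme^{-\cE(\phi)}=\bbE\rme^{-\Psi Z/z_0}$. As the Laplace transform of $Z$ is injective, \eqref{e:laplace} forces $\Psi=\sqrt{\pi/2}\,C(\phi)$. By the same formula, the integral over $y$ in~\eqref{e:laplace} equals $-\log\bbE\rme^{-\ol{\Pi_t}(\phi)}$. Thus the Laplace functionals converge. Intervals may be included because $\Pi$ almost surely does not charge a given point.
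\end{proof}

For one family started from $y$ and a functional $F\ge0$, the many-to-one lemma and Girsanov's theorem give
\begin{equation}\label{e:mto}
\bbE\sum_xF\big((X_s(x))_{s\le t}\big)=\bbE_y\big[\rme^{\sqrt2(W_t-y)}F\big((W_s)_{s\le t}\big)\big]\,.
\end{equation}
We integrate this against $y^+\rme^{\sqrt2y}\rmd y$. Since Brownian motion is reversible with respect to Lebesgue measure, we get the \emph{backward formula}
\begin{equation}\label{e:back}
\bbE\sum_{x\in\cL_t}F\big((X_{t-s}(x))_{s\le t}\big)=\int_\bbR\rme^{\sqrt2z}\,\bbE_z\big[W_t^+F\big((W_s)_{s\le t}\big)\big]\rmd z\,.
\end{equation}

In Sections~\ref{s:4} and~\ref{s:5} we also use the \emph{spinal form} of the many-to-one lemma (see, e.g.,~\cite{HR}). It allows $F$ to depend on the subtrees that branch off the path of $x$. On the right side of~\eqref{e:mto} these become independent families, emitted from the path at the times of an independent Poisson process of rate $2$.

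\subsection{The Bessel-3 process}\label{s:bessel}
The Bessel-3 process is a Doob transform of killed Brownian motion:
\begin{equation}\label{e:doob}
a\,\bbE^aF\big((W_s)_{s\le t}\big)=\bbE_0\big[(a+W_t)F\big((W_s)_{s\le t}\big);\,\tau_a>t\big]\,.
\end{equation}
It tends to infinity, and from $y$ it avoids a level $y'<y$ with probability $1-y'/y$. With the Markov property, this shows that $a\bbP^a=a'\,\bbP^{a'}(\,\cdot\,;\tau_a=\infty)$ for $a<a'$. Hence $a\bbP^a$ increases with $a$, and $\bbQ$ is well defined.

Under $\bbP^a$ we realize $W$ as $\|(a,0,0)+B\|-a$, where $B$ is a three-dimensional Brownian motion started from the origin. Then $Y:=\|B\|$ is a Bessel-3 process started from $0$. The triangle inequality and the Green function of $B$ give, for $\eps>0$,
\begin{equation}\label{e:Y}
Y-2a\le W\le Y\,,\qquad\bbE^a\int_0^\infty\rme^{-\eps Y_s}\rmd s=\int_{\bbR^3}\frac{\rme^{-\eps\|w\|}}{2\pi\|w\|}\,\rmd w<\infty\,.
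\end{equation}
Since $\bbE\sum_{x\in L_s}\rme^{\sqrt2(h_s(x)-\sqrt2s)}=1$, it follows that
\begin{equation}\label{e:finite}
\bbE^a\int\rme^{-\sqrt2z}\,\cD(\rmd z)=1+2\,\bbE^a\int_0^\infty\rme^{-\sqrt2W_s}\rmd s<\infty\,.
\end{equation}
So $\cD\in\bbM$ holds $\bbQ$-almost everywhere. So does $\cD(\{0\})=1$, because the other atoms in~\eqref{e:D} have continuous laws.

\section{Almost sure growth of extremal level sets}\label{s:3}
Let $N_t(v):=\Pi_t([0,v])$, and let $N^a_t(v)$ count those of these particles whose path stays above $-a$. Theorem~\ref{t:1} follows from two lemmas, in which the constants do not depend on $t$. The first shows that $N^a_t(v)$ is concentrated.

\begin{lem}\label{l:moments}
For all $t>0$ and $a,v\ge1$,
\begin{equation}
\Big|\bbE N_t^a(v)-\tfrac1{\sqrt2}v\rme^{\sqrt2v}\Big|\lesssim a\,\rme^{\sqrt2v}\,,\qquad\Var N_t^a(v)\lesssim\rme^{\sqrt2a}\,v^{-2}\,\rme^{2\sqrt2v}\,.
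\end{equation}
\end{lem}

The second bounds the number of particles left out. Set $\gamma:=4\rme^{-\sqrt2}<1$.

\begin{lem}\label{l:loss}
For every $t>0$ and integer $A\ge1$ there is an event $\cG_{t,A}$, with $\bbP(\cG_{t,A}^{\rm c})\lesssim\gamma^A$, such that for all $v\ge1$ and all integers $a\ge A$,
\begin{equation}
\bbE\big[N_t(v)-N_t^a(v);\,\cG_{t,A}\big]\lesssim2^{-a}(v+a)\,\rme^{\sqrt2v}\,.
\end{equation}
\end{lem}

We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{t:1}]
Write $f(v):=v\rme^{\sqrt2v}/\sqrt2$, and for $n\ge2$ set
\[
v_n:=n^{20/21}\,,\qquad a_n:=\lceil2\log v_n\rceil\,,\qquad\Delta_n:=v_n^{-1/20}f(v_n)\,.
\]
Let $m$ be large and $n\ge m$. By Lemma~\ref{l:moments}, the mean of $N_t^{a_n}(v_n)$ is within $\Delta_n$ of $f(v_n)$. The two lemmas and the inequalities of Chebyshev and Markov then give
\begin{align*}
\bbP\big(|N_t^{a_n}(v_n)-f(v_n)|>2\Delta_n\big)&\lesssim v_n^{2\sqrt2-4+1/10}\,,\\
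\bbP\big(N_t(v_n)-N_t^{a_n}(v_n)>\Delta_n\,,\ \cG_{t,a_m}\big)&\lesssim v_n^{-2\log2+1/20}\,.
\end{align*}
Both right sides are at most $v_n^{-1.07}\le n^{-1.01}$. Hence, for all $t>0$ and $M\ge m$,
\begin{equation}
\bbP\big(\exists n\in[m,M]:\,|N_t(v_n)-f(v_n)|>3\Delta_n\big)\lesssim\gamma^{a_m}+\sum_{n\ge m}n^{-1.01}\,.
\end{equation}
By Lemma~\ref{l:conv}, the same bound holds with $\Pi([0,v_n])$ in place of $N_t(v_n)$. Letting $M\to\infty$ and then $m\to\infty$, we find that almost surely $|\Pi([0,v_n])-f(v_n)|\le3\Delta_n$ for all large $n$.

Since $v_{n+1}-v_n\le v_n^{-1/20}$, we have $f(v_{n+1})/f(v_n)=1+O(v_n^{-1/20})$. Monotonicity in $v$ and the finiteness of $\Pi((-\infty,0))$ therefore give
\begin{equation}
\Pi((-\infty,v])=f(v)\big(1+O(v^{-1/20})\big)\qquad\text{almost surely.}
\end{equation}
In the realization~\eqref{e:shift} we have $\cE([-v,\infty))=\Pi((-\infty,v+b])$, and $f(v+b)=C_\star Z(v+b)\rme^{\sqrt2v}$. The theorem follows.
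\end{proof}

\subsection{Particles which stay above the barrier}
\begin{proof}[Proof of Lemma~\ref{l:moments}]
Kill particles when they reach $-a$. By~\eqref{e:back} and~\eqref{e:ost}, at any time the mean density of survivors at $z>-a$ lies between $z^+\rme^{\sqrt2z}$ and $(z+a)\rme^{\sqrt2z}$. Integration over $[0,v]$ proves the first claim.

The families form a Poisson process. So $\Var N_t^a(v)$ is the mean number of ordered pairs of counted particles which belong to the same family. The diagonal pairs contribute $\bbE N_t^a(v)\le(v+a)\rme^{\sqrt2v}$, which is within the claimed bound.

Sort the other pairs by the time $t-s$ and the position $y-a$ at which they split. Survivors have density at most $y\rme^{\sqrt2(y-a)}$ there, and they branch at rate $1$. By~\eqref{e:mto}, each of the two children independently has on average $\rme^{-\sqrt2(y-a)}\int_0^v\rme^{\sqrt2z}q_s(y,z+a)\,\rmd z$ counted descendants. These pairs thus contribute at most
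\begin{multline}\label{e:pairs}
2\rme^{\sqrt2a}\int_0^\infty\!\!\int_0^\infty y\rme^{-\sqrt2y}\Big(\int_0^v\rme^{\sqrt2z}q_s(y,z+a)\,\rmd z\Big)^2\rmd s\,\rmd y\\
\lesssim\rme^{\sqrt2(a+v)}\int_0^v\rme^{\sqrt2z}J(z+a)\,\rmd z\,,
\end{multline}
by the Cauchy--Schwarz inequality, where
\[
J(z):=\int_0^\infty y\rme^{-\sqrt2y}\int_0^\infty q_s(y,z)^2\,\rmd s\,\rmd y\,.
\]
Expanding the square of~\eqref{e:q} and using Frullani's integral $\int_0^\infty(\rme^{-\alpha/s}-\rme^{-\beta/s})\frac{\rmd s}s=\log\frac\beta\alpha$, we obtain
\[
\int_0^\infty q_s(y,z)^2\,\rmd s=\ell(y/z)\,,\qquad\ell(u):=\frac1\pi\log\frac{1+u^2}{|1-u^2|}\,.
\]
The function $\ell$ is integrable on $(0,\infty)$, and $\ell(u)\lesssim u^2$ for $u\le1/2$. Also, $y\rme^{-\sqrt2y}\lesssim z^{-3}$ for $y\ge z/2$. Therefore
\[
J(z)\lesssim z^{-2}\int_0^{z/2}y^3\rme^{-\sqrt2y}\,\rmd y+z^{-3}\int_{z/2}^\infty\ell(y/z)\,\rmd y\lesssim z^{-2}\,.
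\]
As $a\ge1$, the last integral in~\eqref{e:pairs} is $\lesssim\int_0^v\rme^{\sqrt2z}(z+1)^{-2}\rmd z\lesssim v^{-2}\rme^{\sqrt2v}$.
\end{proof}

\subsection{Particles which cross the barrier}
\begin{proof}[Proof of Lemma~\ref{l:loss}]
A \emph{$k$-passage} occurs whenever the path of a particle reaches $-k$ for the first time. In a family started from $y$, the mean number of $k$-passages during $I\subset[0,t]$ is $\rme^{-\sqrt2(y+k)}\bbP_y(\tau_k\in I)$. To see this, apply~\eqref{e:mto} with $F=\rme^{-\sqrt2(W_t+k)}1_{\{\tau_k\in I\}}$: by the branching property, the descendants of each passage contribute on average $1$ to the sum. By~\eqref{e:hit}, the mean rate of $k$-passages at time $s$ in the whole system is then
\begin{equation}
\rme^{-\sqrt2k}\int_0^\infty\frac{y(y+k)}{\sqrt{2\pi s^3}}\,\rme^{-\frac{(y+k)^2}{2s}}\rmd y\le\rme^{-\sqrt2k}\int_0^\infty\frac{u^2}{\sqrt{2\pi s^3}}\,\rme^{-\frac{u^2}{2s}}\rmd u=\tfrac12\rme^{-\sqrt2k}\,.
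\end{equation}
Let $\cG_{t,A}$ be the event that, for every integer $k\ge A$, no $k$-passage occurs during $[(t-4^k)^+,t]$. Then $\bbP(\cG_{t,A}^{\rm c})\le\sum_{k\ge A}\gamma^k\lesssim\gamma^A$.

Consider a particle counted by $N_t(v)-N_t^a(v)$. The minimum of its path lies in $(-k-1,-k]$ for some integer $k\ge a$. On $\cG_{t,A}$ the path must visit $-k$ before time $t-4^k$. Its time reversal $W$ therefore satisfies
\[
\rho_k\le t<\tau_{k+1}\,,\qquad\text{where}\quad\rho_k:=\inf\{s\ge4^k:W_s=-k\}\,.
\]
For $z\ge0$, the process $W_{s\wedge\tau_{k+1}}+k+1$ is a non-negative $\bbP_z$-martingale, and it equals $1$ at time $\rho_k$ if $\rho_k<\tau_{k+1}$. By optional stopping and~\eqref{e:hit},
\[
\bbE_z\big[W_t^+;\,\rho_k\le t<\tau_{k+1}\big]\le\bbP_z(\rho_k<\tau_{k+1})\le\bbP_z(\tau_{k+1}\ge4^k)\le(z+k+1)2^{-k}\,.
\]
The backward formula~\eqref{e:back} now bounds the mean in the lemma by
\[
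\sum_{k\ge a}2^{-k}\int_0^v(z+k+1)\rme^{\sqrt2z}\,\rmd z\lesssim2^{-a}(v+a)\,\rme^{\sqrt2v}\,.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{t:1}.

\section{Cluster size fluctuations}\label{s:4}
We now derive Theorem~\ref{t:2} from Theorem~\ref{t:3}. With $B$ and $Y$ as in Subsection~\ref{s:bessel}, define
\begin{equation}
\chi_v:=\frac{\sqrt2v-\log\cD((-\infty,v])}{v^{2/3}}\,,\quad\Phi_v(s):=\sqrt2\,Y_s+\frac{v^2}{2s}\,,\quad\zeta_v:=\frac{\min_{s>0}\Phi_v(s)}{v^{2/3}}\,.
\end{equation}
By Brownian scaling, $s\mapsto v^{-2/3}\Phi_v(v^{4/3}s)$ has the law of $\Phi_1$, so $\zeta_v$ has the law of $\zeta$. The function $\Phi_1$ is continuous and positive, and it diverges at $0$ and at $\infty$. Hence $0<\zeta<\infty$. The main step is the following.

\begin{prop}\label{p:key}
For every $a>0$, $\chi_v-\zeta_v\to0$ in $\bbP^a$-probability as $v\to\infty$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{t:2}]
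Let $g$ be bounded and Lipschitz, and fix $a,r>0$. Replacing $B_s$ by $B_s-B_{s\wedge r}$ changes $\zeta_v$ by at most $\sqrt2\,v^{-2/3}\max_{s\le r}Y_s$, and makes it independent of $(B_s)_{s\le r}$. Therefore
\[
\bbE^a[g(\zeta_v)H]\underset{v\to\infty}\longrightarrow\bbE g(\zeta)\,\bbE^aH
\]
for every bounded function $H$ of $(B_s)_{s\le r}$. By approximation in $L^1$ this extends to $H=\bbP^a(\cA\mid B)$. With Proposition~\ref{p:key}, we get
\[
a\,\bbE^a[g(\chi_v);\cA]\underset{v\to\infty}\longrightarrow\bbE g(\zeta)\;a\,\bbP^a(\cA)\,.
\]
The left side differs from $\int_\cA g(\chi_v)\,\rmd\bbQ$ by at most $\|g\|_\infty(\bbQ(\cA)-a\bbP^a(\cA))$. This does not depend on $v$, and it vanishes as $a\to\infty$ because $\bbQ(\cA)<\infty$. So $\chi_v\Rightarrow\zeta$ under $\bbQ(\,\cdot\mid\cA)$, which by Theorem~\ref{t:3} is the assertion.
\end{proof}

\subsection{Proof of the key proposition}
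We use one estimate for a single BBM, proved in the next subsection.

\begin{lem}\label{l:PZ}
There is $c>0$ such that for all $s\ge1$ and $\lambda\in[1,\sqrt2)$, with $\kappa:=1-\lambda^2/2$,
\begin{equation}\label{e:PZ}
\bbP\Big(\#\{x\in L_s:h_s(x)\ge\lambda s\}\ge c\,s^{-3/2}\rme^{\kappa s}\Big)\ge c\,\kappa^{5/2}\,.
\end{equation}
\end{lem}

\begin{proof}[Proof of Proposition~\ref{p:key}]
Fix $\eps\in(0,1/2)$. As $(\zeta_v)$ is tight, it suffices to show that
\begin{equation}\label{e:two}
(1-2\eps)\zeta_v-\eps\le\chi_v\le\zeta_v+2\eps
\end{equation}
with probability tending to one.

For the first inequality, write $\bbE^a[\cD((-\infty,v])\mid B]=1+2\int_0^\infty n_s\,\rmd s$. Here $n_s$ is $\rme^s$ times the probability that a centered Gaussian of variance $s$ exceeds the given number $\sqrt2s-v+W_s$. For $s\le v$ we use $n_s\le\rme^s$. For $s\ge v$, the Chernoff bound with parameter $\sqrt2-v/s$ and~\eqref{e:Y} give
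\[
n_s\lesssim_a\exp\Big(\sqrt2v-\Big[\frac{v^2}{2s}+\Big(\sqrt2-\frac vs\Big)Y_s\Big]\Big)\,.
\]
The square bracket is at least $\eps v/2$ if $v\le s\le v/\eps$, and at least $(1-2\eps)\Phi_v(s)+\eps Y_s$ if $s\ge v/\eps$. Thus, for $v\ge1$,
\[
\rme^{-\sqrt2v}\,\bbE^a\big[\cD((-\infty,v])\,\big|\,B\big]\lesssim_{a,\eps}v\rme^{-\eps v/2}+\rme^{-(1-2\eps)\zeta_vv^{2/3}}\int_0^\infty\rme^{-\eps Y_s}\rmd s\,.
\]
The integral is finite by~\eqref{e:Y}. Markov's inequality given $B$, and the tightness of $(\zeta_v)$, yield the first inequality in~\eqref{e:two}.

For the second, let $S_v:=\{s>0:\Phi_v(s)\le(\zeta_v+\eps)v^{2/3}\}$. This is a compact subset of $(0,\infty)$ whose Lebesgue measure $|S_v|$ is positive. By scaling, the probability of the event
\begin{equation}\label{e:nice}
\zeta_v+\eps\le K\,,\qquad S_v\subset[v^{4/3}/K,\,Kv^{4/3}]\,,\qquad|S_v|\ge v^{4/3}/K
\end{equation}
does not depend on $v$, and it tends to $1$ as $K\to\infty$. Condition on $B$, assume~\eqref{e:nice}, and let $v$ be large in terms of $K$. For $s\in S_v$ we have $Y_s\le Kv^{2/3}$. So $\lambda:=\sqrt2-(v-Y_s)/s$ lies in $[1,\sqrt2)$, and the corresponding $\kappa$ satisfies
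\[
\kappa\gtrsim_Kv^{-1/3}\,,\qquad\kappa s=\sqrt2(v-Y_s)-\frac{(v-Y_s)^2}{2s}\ge\sqrt2v-\Phi_v(s)\,.
\]
Call $s\in\cN\cap S_v$ \emph{good} if $h^s$ satisfies the event in~\eqref{e:PZ} with this $\lambda$. The number of good points is Poisson, with mean $\gtrsim_Kv^{4/3}v^{-5/6}=v^{1/2}$. Hence a good point $s$ exists with probability tending to one. Since $W_s\le Y_s$, each particle counted in~\eqref{e:PZ} gives an atom of $\cD$ in $(-\infty,v]$, and so
\[
\cD((-\infty,v])\gtrsim_Kv^{-2}\exp\big(\sqrt2v-(\zeta_v+\eps)v^{2/3}\big)\,.
\]
Letting $v\to\infty$ and then $K\to\infty$ gives the second inequality in~\eqref{e:two}.
\end{proof}

\begin{rem*}
The argument also gives Proposition~1.4 of~\cite{HLW}, namely $\log\cC([-v,0])\sim\sqrt2v$ almost surely. By Theorem~\ref{t:3}, it is enough to treat $\cD((-\infty,v])$ under each $\bbP^a$. The upper bound follows from~\eqref{e:finite}. For the lower bound, replace $S_v$ by $[v^{4/3},2v^{4/3}]$, on which $\Phi_v\le v^{3/4}$ for all large $v$ by the law of the iterated logarithm. Given $B$, the probability of having no good point is then at most $\rme^{-c'\sqrt v}$ for some $c'>0$. The Borel--Cantelli lemma along integers $v$ and monotonicity finish the proof.
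\end{rem*}

\subsection{A lower bound for a single BBM}
\begin{proof}[Proof of Lemma~\ref{l:PZ}]
Give $x\in L_r$ the position $1+\lambda r-h_r(x)$, and kill particles at $0$. Let $M$ be the number of survivors in $(0,1]$ at time $s$. All of them have $h_s(x)\ge\lambda s$. By the analogue of~\eqref{e:mto} for drift $\lambda$, a particle at $y>0$ has on average
\[
\mu_r(y)=\rme^{\kappa r}\int_0^1\rme^{\lambda(z-y)}q_r(y,z)\,\rmd z
\]
surviving descendants in $(0,1]$ after time $r$. From~\eqref{e:q} and $\int q_r(y,z)\,\rmd z\le1$ we get
\[
\bbE M=\mu_s(1)\gtrsim s^{-3/2}\rme^{\kappa s}\,,\qquad\sup_{y>0}\mu_r(y)\lesssim(1+r)^{-3/2}\rme^{\kappa r}\,.
\]
Now use the spinal form of the many-to-one lemma, followed by the inequalities $s\le(1+r)(1+s-r)$ and $(\kappa s)^{3/2}\lesssim\rme^{\kappa s}$:
\[
\begin{split}
\frac{\bbE M^2}{\bbE M}\le1+2\int_0^s\sup_{y>0}\mu_r(y)\,\rmd r
&\lesssim1+s^{-3/2}\rme^{\kappa s}\int_0^\infty(1+u)^{3/2}\rme^{-\kappa u}\rmd u\\
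&\lesssim\kappa^{-5/2}\,\bbE M\,.
\end{split}
\]
The Paley--Zygmund inequality gives $\bbP(M\ge\frac12\bbE M)\gtrsim\kappa^{5/2}$.
\end{proof}

\section{Representation of the cluster law}\label{s:5}
It remains to prove Theorem~\ref{t:3}. We compute in two ways the intensity of pairs made of a point of $\Pi$ and the cluster containing it.

\begin{proof}[Proof of Theorem~\ref{t:3}]
Fix an interval $I\subset[0,1]$ and $g\in C_c^+$, and put $\phi:=1_{[0,1]}+g$. For an integer $a\ge1$, let $\Pi_t^a(I)$ count the particles in $I$ at time $t$ whose path stays above $-a$.

By the Mecke formula~\cite[Theorem~4.1]{LP}, when we sum over the families, the remaining ones act as an independent copy of the whole system. We treat the family of the counted particle by the spinal form of~\eqref{e:back}. If the reversed path is $z+W$, a subtree emitted at time $t-\sigma$ starts from $z+W_\sigma$ and evolves for time $\sigma$. So at time $t$ this family is $\theta_z\cD_t$, with $\cD_t$ as in~\eqref{e:D}. Using also~\eqref{e:doob}, we obtain
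\begin{equation}\label{e:palm}
\begin{split}
\frac{\bbE\big[\Pi_t^a(I)\rme^{-\Pi_t(\phi)}\big]}{\bbE\rme^{-\Pi_t(\phi)}}
&=\int_I\rme^{\sqrt2z}\,\bbE_0\Big[(z+W_t)^+\rme^{-(\theta_z\cD_t)(\phi)};\,\tau_{a+z}>t\Big]\rmd z\\
&=\int_I\rme^{\sqrt2z}\,(a+z)\,\bbE^{a+z}\Big[\frac{(z+W_t)^+}{a+z+W_t}\,\rme^{-(\theta_z\cD_t)(\phi)}\Big]\rmd z\,.
\end{split}
\end{equation}

Let $t\to\infty$ and then $a\to\infty$. The fraction in the last line lies in $[0,1]$ and tends to $1$, while $\cD_t\uparrow\cD$. By dominated and then monotone convergence, the last line tends to the right side of~\eqref{e:campbell} below. On the left side of~\eqref{e:palm}, since $\Pi_t(\phi)\ge\Pi_t(I)$,
\[
0\le\big(\Pi_t(I)-\Pi_t^a(I)\big)\rme^{-\Pi_t(\phi)}\le1_{\{N_t(1)\ne N_t^a(1)\}}\,.
\]
By Lemma~\ref{l:loss} with $A=a$, the last event has probability $\lesssim\gamma^a+a2^{-a}$, uniformly in $t$. Hence, by Lemma~\ref{l:conv}, the left side of~\eqref{e:palm} tends to the finite number $\bbE[\Pi(I)\rme^{-\Pi(\phi)}]/\bbE\rme^{-\Pi(\phi)}$. Evaluating this by the Mecke formula for $\Pi$, we arrive at
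\begin{equation}\label{e:campbell}
\int\xi(I)\,\rme^{-\xi(\phi)}\,\Lambda(\rmd\xi)=\int_I\rme^{\sqrt2z}\int\rme^{-(\theta_z\cD)(\phi)}\,\rmd\bbQ\;\rmd z\,.
\end{equation}

Consider the following two measures on $[0,1]\times\bbM$:
\[
\xi(\rmd z)\,\Lambda(\rmd\xi)\qquad\text{and}\qquad\rme^{\sqrt2z}\rmd z\;\bbQ(\theta_z\cD\in\rmd\xi)\,.
\]
Weight both by the positive function $\rme^{-\xi([0,1])}$. By~\eqref{e:campbell} they become finite and, for each $I$, have the same Laplace functional in $\xi$. The two measures are therefore equal.

Finally, for measurable $F\ge0$, integrate against both of them the function
\[
(z,\xi)\mapsto1_{\{\xi((-\infty,z))=0\}}\,\frac{F(\theta_{-z}\xi)}{\xi(\{z\})}\,.
\]
The leftmost atom of $\theta_u\ol\cC$ is $u$, and $\cD(\{0\})=1$. The result is thus
\[
z_0\int_0^1\rme^{\sqrt2u}\rmd u\int F(\ol\cC)\,\nu(\rmd\cC)=\int_0^1\rme^{\sqrt2z}\rmd z\int_\cA F(\cD)\,\rmd\bbQ\,.
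\]
The choice $F=1$ gives $\bbQ(\cA)=z_0$, and general $F$ identifies $\nu$.
\end{proof}

\end{document}
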